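\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\MAS}{{\sf MAS}}
\newcommand{\cu}{c_{\rm unif}}
\newcommand{\cg}{c_{\rm reg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Ranking random tournaments and the chiral Potts spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

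\begin{document}

\begin{abstract}
We show that the largest acyclic subgraph of a uniform random tournament, and of a random regular tournament, has $\frac12\binom n2+(c+o(1))n^{3/2}$ arcs, with two different constants $c$. In the regular case we express $c$ by a Parisi type formula for a Potts spin glass whose interaction is antisymmetric and not convex. This lowers the constant in the upper bound for the Erd\H{o}s--Moon problem from $1.73$ to less than $\sqrt{\pi/8}=0.626\ldots$
\end{abstract}

\maketitle

\section{Introduction}

Data in sport, social choice and statistics often come as pairwise comparisons. Such data form an oriented graph $T$, which is a tournament if every pair has been compared. A basic task is to rank the vertices so that as many arcs as possible point forward. The optimal number of forward arcs is the size $\MAS(T)$ of a maximum acyclic subgraph, and the remaining arcs form a minimum feedback arc set. Computing $\MAS$ is NP-hard even for tournaments \cite{Alon}, so its value on random instances is a natural benchmark.

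The problem can be written as a ground state problem. Identify $T$ with the antisymmetric matrix that has $T_{ij}=1$ when $i\to j$. For antisymmetric $n\times n$ matrices put $A\cdot B=\sum_{i<j}A_{ij}B_{ij}$, and for $\sigma\in\R^n$ put $S^\sigma_{ij}=\sgn(\sigma_j-\sigma_i)$. If $T$ has $|T|$ arcs, then
\begin{equation}\label{eq:rep}
\MAS(T)=\frac{|T|}2+\frac{X(T)}2,\qquad X(A):=\max_{\pi}A\cdot S^\pi,
\end{equation}
where $\pi$ ranges over the permutations of $[n]$.

Erd\H{o}s and Moon \cite{EM} asked for the minimum $f(n)$ of $\MAS(T)$ over all tournaments on $n$ vertices, and bounded it from above using a random tournament. Spencer \cite{Sp71,Sp80} proved that $f(n)-\frac12\binom n2$ is of order $n^{3/2}$. Fernandez de la Vega \cite{dlV} showed that the uniform random tournament satisfies
\[
\MAS(T)\le\frac12\binom n2+1.73\,n^{3/2}
\]
with high probability. To our knowledge this constant has not been improved, for random tournaments or for $f(n)$, and the second-order term for random tournaments was not known to have a limit.

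For cut problems, such terms are ground state energies of spin glasses \cite{DMS,Sen}. Jagannath, Ko and Sen \cite{JKS} treated Max $\kappa$-cut on inhomogeneous graphs by coarsening the model to finitely many blocks, fixing the proportions of the colors, and synchronizing the overlap matrices. We apply this scheme to rankings, where we coarsen the positions and not the vertices.

A tournament is \emph{regular} if all its row sums vanish, which requires $n$ to be odd. Let $\cA$ be the area under the standard Brownian excursion. The constants $\cP_\kappa$ in our main result are defined in Section \ref{sec:model}.

\begin{theo}\label{thm:main}
There are constants $\cu$ and $\cg$ with the following properties.
\begin{enumerate}
\item If $T_n$ is uniform among all tournaments on $[n]$, then in probability
\[
n^{-3/2}\Big(\MAS(T_n)-\frac12\binom n2\Big)\to\cu .
\]
\item If $T_n$ is uniform among the regular tournaments on $[n]$, the same holds along odd $n$ with limit $\cg$. For every $\kappa=2^\ell\ge2$ and a universal $C$,
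\[
\Big|\cg-\frac12\cP_\kappa\Big|\le C\sqrt{\frac{\log\kappa}{\kappa}} .
\]
\item We have
\[
\cg\le\inf_{m>0}\Big[\frac1{2m}\log\E e^{2m\cA}-\frac m{24}\Big]<\sqrt{\frac\pi8},
\qquad
\max\Big\{\cg+0.015,\ \frac23\sqrt{\frac2\pi}\Big\}\le\cu\le\sqrt{\frac2\pi}.
\]
\end{enumerate}
\end{theo}

\begin{remark}
Part (1) is a reduction to a recent convergence theorem of Ho \cite{Ho}, and we do not obtain a formula for $\cu$ like the one for $\cg$. Part (2) does not use that theorem. Numerically, the infimum in part (3) is about $0.59$; we do not rely on this value.
\end{remark}

\subsection{The Chiral Potts Model}\label{sec:model}

Fix $\kappa\ge2$ and an odd function $w:\Z_\kappa\to\R$. For $N$ divisible by $\kappa$, let $\Sigma_N$ be the set of $\sigma\in\Z_\kappa^N$ in which each color appears $N/\kappa$ times. The Hamiltonian is
\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i<j}g_{ij}\,w(\sigma_j-\sigma_i),
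\]
where the $g_{ij}$ are independent standard Gaussians. Let $W_{ab}=w(b-a)$, and define the overlap matrix of two configurations by $R_{1,2}(a,b)=N^{-1}\#\{i:\sigma^1_i=a,\ \sigma^2_i=b\}$. With $(\cdot,\cdot)$ the Frobenius product,
\[
\E H_N(\sigma^1)H_N(\sigma^2)=\frac N2\,\xi(R_{1,2}),\qquad \xi(R)=(R,WRW^{\sf T}).
\]

The order parameter will be a monotone path of circulant matrices. Let $\cQ$ be the set of $q\in[0,1]^{\Z_\kappa}$ with $q_k=q_{-k}$, ordered coordinatewise. We identify $q$ with the symmetric circulant matrix $Q$ that has eigenvalue $q_k/\kappa$ on the $k$th Fourier mode. The self-overlap $I/\kappa$ then corresponds to the all-ones vector $\mathbf 1$. Diagonalizing $W$ gives
\begin{equation}\label{eq:fourier}
\xi(q)=\sum_k\gamma_kq_k^2,\qquad
(WQW^{\sf T})_{ab}=\sum_k\gamma_kq_k\cos\frac{2\pi k(a-b)}\kappa,
\end{equation}
where $\gamma_k=|\kappa^{-1}\sum_tw(t)e^{2\pi ikt/\kappa}|^2$. Note that $\gamma_0=0$.

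For $r\ge0$, take sequences
\[
0<m_1<\dots<m_r,\qquad 0=q^{-1}\le q^0\le\dots\le q^r=\mathbf 1\quad\text{in }\cQ .
\]
Let $z^0,\dots,z^r$ be independent centered Gaussian vectors in $\R^{\Z_\kappa}$, where $z^l$ has covariance $W(Q^l-Q^{l-1})W^{\sf T}$. Writing $\E_l$ for the expectation in $z^l$, set
\[
Y_r=\max_{a}\sum_{l=0}^rz^l(a),\qquad Y_{l-1}=\frac1{m_l}\log\E_l\,e^{m_lY_l}\quad(1\le l\le r),
\]
and define
\begin{equation}\label{eq:functional}
\sP(r,m,q)=\E Y_0-\frac14\sum_{l=1}^rm_l\big(\xi(q^l)-\xi(q^{l-1})\big).
\end{equation}

\begin{theo}\label{thm:parisi}
For every $\kappa\ge2$ and every odd $w$,
\[
\lim_{N\to\infty}\frac1N\E\max_{\sigma\in\Sigma_N}H_N(\sigma)=\inf_{r,m,q}\sP(r,m,q).
\]
\end{theo}

We write $\cP_\kappa$ for this infimum when $w$ is the sawtooth
\begin{equation}\label{eq:saw}
w(t)=\sgn t-\frac{2t}\kappa\qquad(-\kappa<t<\kappa),
\end{equation}
which is well defined on $\Z_\kappa$. In this case $\gamma_k=\kappa^{-2}\cot^2(\pi k/\kappa)$ for $k\neq0$.

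The obstacle in Theorem \ref{thm:parisi} is that $\xi$ is not convex unless $w=0$. Indeed, $H_N(-\sigma)=-H_N(\sigma)$, so the quadratic form $\xi$ takes negative values, even on symmetric matrices. The error term in Guerra's interpolation \cite{Guerra} therefore has no sign, and the formulas of \cite{Potts,Vec,JKS} do not apply. However, $\xi$ is nonnegative on symmetric circulant matrices, and we show that the overlap is asymptotically circulant.

The reason is that synchronization \cite{Potts,JKS} makes the overlap a deterministic function of its trace. Such a function inherits every symmetry of the law of the overlap that preserves the trace. To use this, we need the Ghirlanda--Guerra identities for a perturbation that is itself invariant under the cyclic shift of colors. The usual averaging over perturbation parameters destroys this invariance. We replace it by a variance bound that holds for every choice of parameters.

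That bound combines log-concavity of the disorder given one replica with transitivity of the configuration space. This combination appears in recent work of Aronow and Lopatto \cite{AL} and of Ali et al.\ \cite{Hop}. Color-symmetric order parameters for the balanced Potts glass, a convex model, were obtained by Bates and Sohn \cite{BS}. General non-convex models have lately been studied through Hamilton--Jacobi equations \cite{CM,CIM,BM,Ho,CHI}. It may be possible to recover Theorem \ref{thm:parisi} from that theory; the proof given here does not use it.

\subsection{Applications}

The first application is to the extremal problem. For even $n$, we delete one vertex from a regular tournament on $n+1$ vertices, which changes $\MAS$ by at most $n$. Theorem \ref{thm:main} then gives the following.

\begin{cor}\label{cor:EM}
We have
\[
\limsup_{n\to\infty}n^{-3/2}\Big(f(n)-\frac12\binom n2\Big)\le\cg<\sqrt{\frac\pi8}.
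\]
In particular, the uniform random tournament is not asymptotically extremal.
\end{cor}

We do not determine the asymptotics of $f(n)$, and we do not claim that random regular tournaments are extremal.

The second application is the analogue for feedback arc sets of the large degree expansions in \cite{DMS,JKS}. Let $D_{n,d}$ be the Erd\H{o}s--R\'enyi graph $G(n,d/n)$ with independent uniform orientations.

\begin{cor}\label{cor:sparse}
As $d\to\infty$,
\[
\limsup_{n\to\infty}\Big|\frac{\E\,\MAS(D_{n,d})}n-\frac d4-\cu\sqrt d\Big|=o(\sqrt d).
\]
\end{cor}

\subsection{Outline}
Section \ref{sec:inv} constructs the perturbation and shows that overlaps are circulant. The upper bound in Theorem \ref{thm:parisi} is proved in Section \ref{sec:upper}. Section \ref{sec:decouple} removes the constraint on the cavity spins, and Section \ref{sec:lower} proves the lower bound. The two bounds are combined in Section \ref{sec:parisi}. Section \ref{sec:rank} proves Theorem \ref{thm:main} and Corollary \ref{cor:sparse}.

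\section{A Symmetric Perturbation and its Invariant Arrays}\label{sec:inv}

We first fix notation for Ruelle probability cascades. Given
\[
0=x_0<x_1<\dots<x_r<x_{r+1}=1,
\]
let $(v_\alpha)_{\alpha\in\N^r}$ be the cascade weights with parameters $x_1,\dots,x_r$. Write $\alpha|l$ for the ancestor of $\alpha$ at depth $l$, and $\alpha\wedge\alpha'$ for the depth of the last common ancestor. Attach independent standard Gaussian vectors $\omega_{\alpha|l}$ to the nodes of the tree. For a Lipschitz function $X_r(\omega_0,\dots,\omega_r)$ we have \cite[Theorem 2.9]{Book}
\begin{equation}\label{eq:rpc}
\E\log\sum_\alpha v_\alpha e^{X_r(\omega_{\alpha|0},\dots,\omega_{\alpha|r})}=\E X_0,
\qquad X_{l-1}=\frac1{x_l}\log\E_l\,e^{x_lX_l}.
\end{equation}

Let $\theta=(p,n_1,\dots,n_J,\nu_1,\dots,\nu_J)$ range over positive integers $p,J,n_j$ and rational vectors $\nu_j\in[-1,1]^{\Z_\kappa}$. Put
\[
C_\theta(R)=\prod_{j\le J}\big(R^{\circ p}\nu_j,\nu_j\big)^{n_j},
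\]
where $R^{\circ p}$ is the entrywise power. Then $|C_\theta|\le1$ on overlap matrices, and there are independent centered Gaussian processes $h_\theta$ on $\Sigma_N$ with covariances $C_\theta(R_{1,2})$ \cite[Section 3]{JKS}.

The cyclic shift of colors permutes the indices $\theta$ in finite orbits. Choose weights $b_\theta>0$ that are \emph{constant on each orbit} and satisfy $\sum_\theta b_\theta^2(1+L_\theta)\le1$, where $L_\theta$ is the Lipschitz constant of $C_\theta$ on overlap matrices. Set
\[
h_N=\sum_\theta b_\theta h_\theta,\qquad s_N=N^{1/3}.
\]
By Jensen's inequality, adding $s_Nh_N$ to a Hamiltonian changes the free energy per site by at most $s_N^2/(2N)\to0$.

Consider Gibbs measures on $\Sigma_N\times\N^r$ with weights
\begin{equation}\label{eq:gibbs}
v_\alpha\exp\Big(\beta_NH_N(\sigma)+\sum_{l=0}^rU^l_{\alpha|l}(\sigma)+s_Nh_N(\sigma)\Big).
\end{equation}
Here $\beta_N$ is a real number, and the $U^l_{\alpha|l}$ are independent copies of centered Gaussian processes $U^l$ on $\Sigma_N$. We assume that the law of each $U^l$ is invariant under permutations of the sites and under the shift $\sigma\mapsto\sigma+1$. The case $r=0$ is allowed. We write $\la\cdot\ra$ for Gibbs averages.

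\begin{lem}\label{lem:var}
For every $\theta$ and $N$, we have $\E\big\la(h_\theta(\sigma)-\E\la h_\theta\ra)^2\big\ra\le1$.
\end{lem}

\begin{proof}
Since $\Sigma_N$ is finite, the exponent in \eqref{eq:gibbs} can be written as $L_\sigma(\omega_{\alpha|0},\dots,\omega_{\alpha|r})$, with $L_\sigma$ linear and the vectors $\omega$ finite-dimensional. We may arrange that $h_\theta(\sigma)=(u_\sigma,\omega_0)$ with $|u_\sigma|\le1$. Define $X_l$ by \eqref{eq:rpc}, starting from $X_r=\log\sum_\sigma e^{L_\sigma}$. By H\"older's inequality, each $X_l$ is convex.

Add $\varepsilon\phi(\sigma,\omega_0)$ to $L_\sigma$, with $\phi$ bounded and Lipschitz, and differentiate \eqref{eq:rpc} at $\varepsilon=0$. This gives
\[
\E\la\phi\ra=\E\sum_\sigma\phi(\sigma,\omega_0)\exp\Big(L_\sigma-\sum_{l=0}^r(x_{l+1}-x_l)X_l\Big).
\]
So, conditionally on $\sigma$, the vector $\omega_0$ is a marginal of a measure whose density with respect to the standard Gaussian is log-concave. The Brascamp--Lieb inequality \cite{BL} bounds the variance of a linear form under such a measure by its squared norm. Hence $\Var(h_\theta(\sigma)\mid\sigma)\le1$.

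Permutations of the sites act transitively on $\Sigma_N$ and preserve the joint law of all the processes involved. Therefore $\E(h_\theta(\sigma)\mid\sigma)$ does not depend on $\sigma$, and the lemma follows.
\end{proof}

Consider a weak limit of overlap arrays of i.i.d.\ replicas from random measures on $\Sigma_N$. Suppose that
\begin{equation}\label{eq:GG}
\E\phi\,C_\theta(R_{1,n+1})=\frac1n\E\phi\;\E C_\theta(R_{1,2})+\frac1n\sum_{l=2}^n\E\phi\,C_\theta(R_{1,l})
\end{equation}
for all $\theta$, all $n\ge2$, and all continuous functions $\phi$ of the overlaps of $n$ replicas. The synchronization theorem \cite[Theorem 3]{Potts}, \cite[Section 2]{JKS} then gives a deterministic, nondecreasing, Lipschitz map $\Psi$ into the positive semidefinite symmetric matrices such that
\begin{equation}\label{eq:sync}
R_{l,l'}=\Psi(\tr R_{l,l'})\qquad\text{almost surely}.
\end{equation}
Moreover, the array of traces satisfies the classical Ghirlanda--Guerra identities.

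\begin{prop}\label{prop:circ}
Every weak limit of the overlap arrays of the measures \eqref{eq:gibbs} satisfies \eqref{eq:GG}, and $R_{1,2}\in\cQ$ almost surely.
\end{prop}

\begin{proof}
By Lemma \ref{lem:var},
\[
\big|\E\la\phi\,h_\theta(\sigma^1)\ra-\E\la\phi\ra\,\E\la h_\theta\ra\big|\le\|\phi\|_\infty .
\]
Integrate by parts in $h_\theta$ in both terms. The diagonal contributions cancel because $R_{1,1}=I/\kappa$ is constant. We obtain \eqref{eq:GG} up to an error $\|\phi\|_\infty/(ns_Nb_\theta)$, which tends to zero.

Let $P$ be the permutation matrix of the cyclic shift. The process $H_N$ is unchanged by the shift, and the laws of $U^l$ and $h_N$ are invariant. So $PR_{1,2}P^{\sf T}$ has the same law as $R_{1,2}$, and it also satisfies \eqref{eq:sync}. The two matrices have the same trace, whence
\[
PR_{1,2}P^{\sf T}=\Psi(\tr R_{1,2})=R_{1,2}.
\]
Thus $R_{1,2}$ is circulant. Finally, $\kappa R_{1,2}$ is positive semidefinite and doubly stochastic, so its eigenvalues lie in $[0,1]$.
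\end{proof}

\section{Upper Bound by Interpolation}\label{sec:upper}

Define the free energy
\[
F_N(\beta)=\frac1N\E\log\sum_{\sigma\in\Sigma_N}e^{\beta H_N(\sigma)} .
\]
Given $q^0\le\dots\le q^r=\mathbf 1$, let $z_i(\alpha,\cdot)$, $i\ge1$, and $y(\alpha)$ be independent centered Gaussian processes on the tree with
\begin{equation}\label{eq:fields}
\E z_i(\alpha,a)z_i(\alpha',b)=(WQ^{\alpha\wedge\alpha'}W^{\sf T})_{ab},\qquad
\E y(\alpha)y(\alpha')=\xi(q^{\alpha\wedge\alpha'}).
\end{equation}
By \eqref{eq:rpc}, for every $M\geq1$,
\begin{equation}\label{eq:y}
\frac1M\E\log\sum_\alpha v_\alpha e^{\beta\sqrt{M/2}\,y(\alpha)}=\frac{\beta^2}4\sum_{l=1}^rx_l\big(\xi(q^l)-\xi(q^{l-1})\big).
\end{equation}

\begin{lem}\label{lem:upper}
If $\beta>m_r$, then $\limsup_NF_N(\beta)\le\beta\sP(r,m,q)+\log\kappa$.
\end{lem}

\begin{proof}
Take $x_l=m_l/\beta$, and consider
\begin{align*}
H_t(\sigma,\alpha)&=\sqrt t\,H_N(\sigma)+\sqrt{tN/2}\;y(\alpha)+\sqrt{1-t}\sum_{i\le N}z_i(\alpha,\sigma_i),\\
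\varphi_N(t)&=\frac1N\E\log\sum_{\alpha,\sigma}v_\alpha e^{\beta H_t(\sigma,\alpha)+s_Nh_N(\sigma)}.
\end{align*}
The bilinear form $(R,WR'W^{\sf T})$ is symmetric because $W^{\sf T}=-W$, and $R_{1,1}=Q^r$. Gaussian integration by parts therefore gives
\[
\varphi_N'(t)=-\frac{\beta^2}4\,\E\big\la\xi\big(R_{1,2}-Q^{\alpha^1\wedge\alpha^2}\big)\big\ra_t .
\]

The Gibbs measure here has the form \eqref{eq:gibbs}, since the fields $z_i$ are stationary on $\Z_\kappa$. By Proposition \ref{prop:circ} and compactness, $\E\la\operatorname{dist}(R_{1,2},\cQ)\ra_t\to0$ for each $t$. The first formula in \eqref{eq:fourier} holds for any real $q$ with $q_k=q_{-k}$, so $\xi\ge0$ on differences of elements of $\cQ$. Hence $\limsup_N\varphi_N'(t)\le0$. The derivatives are uniformly bounded, so $\varphi_N(1)\le\varphi_N(0)+o(1)$.

Up to $o(1)$, the value $\varphi_N(1)$ is $F_N(\beta)$ plus the quantity \eqref{eq:y}. In $\varphi_N(0)$, remove the perturbation and enlarge $\Sigma_N$ to $\Z_\kappa^N$. The recursion \eqref{eq:rpc} then factorizes over the sites. Bounding the sum over colors by $\kappa$ times its largest term gives $\varphi_N(0)\le\beta\E Y_0+\log\kappa+o(1)$.
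\end{proof}

\section{Decoupling and Continuity}\label{sec:decouple}

In the cavity computation the new spins will be constrained to lie in $\Sigma_M$, where $\kappa$ divides $M$. Encode $(x,q)$ as the path $\mathbf q$ that equals $q^l$ on $[x_l,x_{l+1})$, and define
\[
A_M(\mathbf q)=\frac1M\E\log\sum_\alpha v_\alpha\sum_{\epsilon\in\Sigma_M}e^{\beta\sum_{i\le M}z_i(\alpha,\epsilon_i)}
-\frac{\beta^2}4\sum_{l=1}^rx_l\big(\xi(q^l)-\xi(q^{l-1})\big).
\]
This functional is Lipschitz, uniformly in $M$:
\begin{equation}\label{eq:lip}
|A_M(\mathbf q)-A_M(\tilde{\mathbf q})|\le C\beta^2\int_0^1|\mathbf q(u)-\tilde{\mathbf q}(u)|\,du,\qquad C=C(\kappa,w).
\end{equation}
The proof is that of \cite[Section 5.2]{JKS}. One interpolates between the two fields on a common cascade, and uses that $\alpha^1\wedge\alpha^2$ equals $l$ with probability $x_{l+1}-x_l$ throughout. Thus $A_M$ extends to all nondecreasing paths $\mathbf q:[0,1)\to\cQ$.

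The shift symmetry lets us remove the constraint without Lagrange multipliers.

\begin{lem}\label{lem:decouple}
For every nondecreasing path $\mathbf q$ and every $r\ge1$,
\[
A_M(\mathbf q)\ge\beta\inf\sP-\frac{C\beta^2}r-\frac{(r+1)\kappa\log(M+1)}M .
\]
\end{lem}

\begin{proof}
Put $x_l=l/(r+1)$, $q^0=0$, $q^r=\mathbf 1$, and $q^l=\mathbf q(x_l)$ for $0<l<r$. By monotonicity and \eqref{eq:lip}, passing to this step path costs at most $C\beta^2/r$.

Let $X_l^{\rm c}$ and $X_l$ be the recursions \eqref{eq:rpc} obtained by summing $\epsilon$ over $\Sigma_M$ and over $\Z_\kappa^M$, respectively. Set $\Delta_l=X^{\rm c}_l-X_l\le0$. Since $x_l\le x_{l+1}$,
\[
e^{x_l\Delta_{l-1}}=\E_l\big[e^{x_l(X_l-X_{l-1})}e^{x_l\Delta_l}\big]\ge\E_l\big[e^{x_l(X_l-X_{l-1})}e^{x_{l+1}\Delta_l}\big].
\]
Now $e^{\Delta_r}$ is the unconstrained Gibbs probability of $\Sigma_M$. Iterating, we get $e^{x_1\Delta_0}\ge\tilde\P(\epsilon\in\Sigma_M)$. Here $\tilde\P$ tilts the fields by $\prod_le^{x_l(X_l-X_{l-1})}$ and then samples $\epsilon$ from the unconstrained Gibbs measure.

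The unconstrained recursion factorizes over the sites, there is no field at the root, and all fields are stationary. So the $\epsilon_i$ are independent and uniform under $\tilde\P$. The balanced type is the most likely of at most $(M+1)^\kappa$ types, whence $\Delta_0\ge-(r+1)\kappa\log(M+1)$.

Finally, a sum over colors is at least its largest term. This gives $X_0\ge M\beta Y_0$, where $Y_0$ is computed with $m_l=\beta x_l$.
\end{proof}

\section{Lower Bound by the Cavity Method}\label{sec:lower}

\begin{lem}\label{lem:lower}
For every $\beta>0$, we have $\liminf_NF_N(\beta)\ge\beta\inf\sP$.
\end{lem}

\begin{proof}
We follow the Aizenman--Sims--Starr scheme \cite{ASS}, in the form of \cite[Section 6]{JKS}. Let $Z_N$ be the partition function of $\beta H_N+s_Nh_N$ on $\Sigma_N$, and fix a multiple $M$ of $\kappa$. Then
\[
\liminf_NF_N(\beta)\ge\frac1M\liminf_N\big(\E\log Z_{N+M}-\E\log Z_N\big).
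\]
Restrict the sum in $Z_{N+M}$ to $(\sigma,\epsilon)\in\Sigma_N\times\Sigma_M$. The covariances of $s_{N+M}h_{N+M}(\sigma,\epsilon)$ and $s_Nh_N(\sigma)$ differ by $O(N^{-1/3})$, so we may replace the first process by the second.

Put $H_N'=\sqrt{N/(N+M)}\,H_N$. Up to errors $O(1/N)$ in the covariances, we have in law
\[
H_{N+M}(\sigma,\epsilon)=H_N'(\sigma)+\sum_{i\le M}z_i(\sigma,\epsilon_i),\qquad
H_N(\sigma)=H_N'(\sigma)+\sqrt{M/2}\;y(\sigma).
\]
Here $z_i$ and $y$ are independent centered Gaussian processes with covariances $WR_{1,2}W^{\sf T}$ and $\xi(R_{1,2})$. Let $\la\cdot\ra'$ be the Gibbs average for $\beta H_N'+s_Nh_N$. The increment is therefore at least
\begin{equation}\label{eq:cavity}
\E\log\Big\la\sum_{\epsilon\in\Sigma_M}e^{\beta\sum_iz_i(\sigma,\epsilon_i)}\Big\ra'
-\E\log\big\la e^{\beta\sqrt{M/2}\,y(\sigma)}\big\ra'-o(1).
\end{equation}

Pass to a subsequence that attains the limit inferior and along which the overlap array converges. Proposition \ref{prop:circ} applies with $r=0$. Let $\tau$ be the quantile function of the limiting law of $\tr R_{1,2}$. Then $\mathbf q=\Psi\circ\tau$ is a nondecreasing path in $\cQ$.

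An array that satisfies the classical Ghirlanda--Guerra identities is determined by the law of one entry, and is a limit of arrays generated by cascades \cite[Theorems 2.13 and 2.17]{Book}. By \eqref{eq:sync}, our limiting array is thus a limit of the cascade arrays of step paths that converge to $\mathbf q$ in $L^1$. Both terms in \eqref{eq:cavity} are continuous functionals of the law of the overlap array \cite[Theorem 1.3]{Book}, \cite[Section 5.2]{JKS}. Together with \eqref{eq:y}, this shows that \eqref{eq:cavity} converges to $MA_M(\mathbf q)$.

The bound of Lemma \ref{lem:decouple} does not depend on $\mathbf q$. We conclude by letting $M\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Proof of the Parisi Formula}\label{sec:parisi}

\begin{proof}[Proof of Theorem \ref{thm:parisi}]
Since $|\Sigma_N|\le\kappa^N$,
\[
\frac{F_N(\beta)-\log\kappa}\beta\le\frac1N\E\max_{\Sigma_N}H_N\le\frac{F_N(\beta)}\beta .
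\]
Apply Lemma \ref{lem:lower} on the left, and Lemma \ref{lem:upper} with a fixed $(r,m,q)$ on the right. Let $\beta\to\infty$ and then take the infimum over $(r,m,q)$.
\end{proof}

\section{Proofs for the Ranking Problems}\label{sec:rank}

Let $G$ be the antisymmetric $n\times n$ matrix with independent standard Gaussian entries above the diagonal, and let $d_i=\sum_jG_{ij}$. Call an antisymmetric matrix a \emph{circulation} if its row sums vanish. The orthogonal projection of $G$ onto the circulations is
\[
G^\circ_{ij}=G_{ij}-\frac{d_i-d_j}n .
\]
Write $T^{\rm u}$ and $T^{\rm r}$ for the uniform and the uniform regular tournament. By McKay's enumeration \cite{McKay}, for odd $n$,
\begin{equation}\label{eq:mckay}
\P(T^{\rm u}\text{ is regular})=\Big(\frac2{\pi n}\Big)^{n/2}e^{o(n)} .
\end{equation}

\subsection{Coarsening the positions}
For a ranking $\pi$, let $\pi^{(k)}_i=\lfloor2^k(\pi_i-1)/n\rfloor$ be the dyadic block of vertex $i$ at level $k$. Define
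\[
X_\ell(A)=\max_\pi A\cdot S^{\pi^{(\ell)}},\qquad
E_\ell(A)=\max_\pi\big|A\cdot(S^\pi-S^{\pi^{(\ell)}})\big| ,
\]
so that $|X-X_\ell|\le E_\ell$. Put $\eta_\ell=\sqrt{(\ell+1)2^{-\ell}}$. The next lemma uses the dyadic argument of \cite{dlV}.

\begin{lem}\label{lem:coarse}
Let $A$ be $G$, $G$ with a fixed set of entries replaced by zero, $G^\circ$, $T^{\rm u}$ or $T^{\rm r}$. Then, with a universal $C$,
\[
\E E_\ell(A)\le C\big(\eta_\ell n^{3/2}+n\log^2n\big).
\]
Also, $\E E_\ell(D_{n,d})\le Cn(\eta_\ell\sqrt d+\log^2d)$ for $2\le d\le n$.
\end{lem}

\begin{proof}
In each case, for all antisymmetric $B$ with entries in $[-1,1]$,
\begin{equation}\label{eq:mgf}
\E e^{A\cdot B}\le\exp(Cn+v\,B\cdot B),
\end{equation}
where $v=d/n$ for $D_{n,d}$ and $v=1/2$ otherwise. Only $T^{\rm r}$ needs an argument. Let $\P_B$ be the law of $T^{\rm u}$ tilted by $e^{T\cdot B}$. Then
\[
\E e^{T^{\rm r}\cdot B}=\E e^{T^{\rm u}\cdot B}\;\frac{\P_B(\text{regular})}{\P(\text{regular})}.
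\]
Under $\P_B$ the arcs are independent, with probabilities bounded away from $0$ and $1$. Reveal, for $i=1,\dots,n-1$, the entries $T_{ij}$ with $j>i$. Regularity prescribes their sum, which has conditional probability at most $C/\sqrt{n-i}$. So $\P_B(\text{regular})\le C^nn^{-n/2}$, and \eqref{eq:mckay} gives \eqref{eq:mgf}.

The matrix $B_k=S^{\pi^{(k)}}-S^{\pi^{(k-1)}}$ takes at most $2^{kn}$ values as $\pi$ varies. Its entries lie in $\{0,\pm1\}$, and $B_k\cdot B_k\le n^22^{-k}$. By \eqref{eq:mgf} and a union bound,
\[
\E\max_\pi|A\cdot B_k|\le\inf_{0<\lambda\le1}\Big[\frac{Ckn}\lambda+\lambda vn^22^{-k}\Big]
\le C\big(n^{3/2}\sqrt{vk2^{-k}}+kn\big).
\]
Summing over $\ell<k\le\lceil\log_2n\rceil$ proves the first claim.

For $D_{n,d}$, sum only up to $K=\lceil\log_2d\rceil$. The remainder is at most the number of arcs inside the blocks of level $K$. For a fixed partition this is a binomial variable with mean at most $n$. An exponential moment and a union bound over $2^{Kn}$ partitions show that its expected maximum is at most $Cn\log d$.
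\end{proof}

Now let $\kappa=2^\ell$, $N=\kappa\lfloor n/\kappa\rfloor$, and let $w$ be the sawtooth \eqref{eq:saw}. For $\sigma\in\Sigma_N$, put $W^\sigma_{ij}=w(\sigma_j-\sigma_i)$ if $i,j\le N$, and $W^\sigma_{ij}=0$ otherwise. Each $W^\sigma$ is a circulation.

A circulation is orthogonal to every matrix of the form $(\sigma_j-\sigma_i)_{ij}$. So against a circulation, $\sgn$ may be replaced by $w$. Passing between the block labels $\pi^{(\ell)}$ and $\Sigma_N$ requires changing only $O_\kappa(1)$ labels. Hence
\begin{equation}\label{eq:cyclic}
\E\Big|X_\ell(A)-\max_{\sigma\in\Sigma_N}A\cdot W^\sigma\Big|=O_\kappa(n)\qquad\text{for }A=T^{\rm r},\,G^\circ .
\end{equation}
Also $G^\circ\cdot W^\sigma=G\cdot W^\sigma$, which has the law of the process $\sqrt NH_N(\sigma)$.

\subsection{Comparison with Gaussian couplings}
Let $\mathcal W$ be a family of at most $\kappa^n$ antisymmetric matrices with entries in $[-1,1]$, and set
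\[
F(A)=\frac1{\beta n}\log\sum_{B\in\mathcal W}\exp\big(\beta n^{-1/2}A\cdot B\big).
\]
This is within $\beta^{-1}\log\kappa$ of $n^{-3/2}\max_{\mathcal W}A\cdot B$. Let $\Theta=\psi\circ F$, where $\psi$ has bounded derivatives of orders one to three.

In a direction $V$ that has at most three nonzero entries above the diagonal, each equal to $\pm1$, we have
\begin{equation}\label{eq:deriv}
\partial_V\Theta=\psi'(F)n^{-3/2}\la V\cdot B\ra,\quad
\partial_V^2\Theta=\psi'(F)\beta n^{-2}\Var(V\cdot B)+O(n^{-3}),\quad
\partial_V^3\Theta=O(n^{-5/2}).
\end{equation}
The mean and variance refer to the Gibbs measure on $\mathcal W$. Suppose that $A$ has i.i.d.\ centered entries of variance one above the diagonal. Replacing them one at a time by Gaussians, as in Lindeberg's method \cite{Cha}, gives
\begin{equation}\label{eq:lind}
|\E\Theta(A)-\E\Theta(G)|=O\big(n^{-1/2}\,\E|A_{12}|^3\big).
\end{equation}
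For regular tournaments we instead reverse cyclic triangles, in the manner of Stein's exchangeable pairs.

\begin{lem}\label{lem:stein}
If $\mathcal W=\{W^\sigma:\sigma\in\Sigma_N\}$, then $\E\Theta(T^{\rm r})-\E\Theta(G)=O(n^{-1/4})$.
\end{lem}

\begin{proof}
Write $T=T^{\rm r}$. We first show that, with $\circ$ the entrywise product,
\begin{equation}\label{eq:quasi}
\E\|T\|_{\rm op}^2=O(n\log n),\qquad\E\max_\sigma|(T\circ T^2)\cdot W^\sigma|=O(n^{9/4}).
\end{equation}
By \eqref{eq:mckay}, we may ignore events that have probability at most $e^{-2n\log n}$ for $T^{\rm u}$. Hoeffding's inequality and a net show that, outside such an event, $\|T\|_{\rm op}\le C\sqrt{n\log n}$.

For the second bound, it suffices to control $\sum_{i\in I,j\in J,k}T_{ij}T_{ik}T_{kj}$ for all sets $I,J$. Averaging over $3$-colorings of $[n]$ reduces this, up to a factor $27$, to sums over $i\in I$, $j\in J$, $k\in K$ with $I,J,K$ disjoint. For $T^{\rm u}$, condition on the arcs that meet $K$. The sum is then a Rademacher sum of variance at most $\|T_{IK}\|^2_{\rm op}n^2$. When $\|T_{IK}\|_{\rm op}\le C\sqrt{n\log n}$, it exceeds $n^{9/4}$ in absolute value with probability at most $2\exp(-cn^{3/2}/\log n)$. A union bound over $I,J,K$ proves \eqref{eq:quasi}.

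Now put $u(t)=\E\Theta(\sqrt t\,T+\sqrt{1-t}\,G)$, and let $\partial_e$ be the derivative in the entry $e=(i,j)$, $i<j$. Gaussian integration by parts gives
\begin{equation}\label{eq:uprime}
2u'(t)=t^{-1/2}\,\E\,T\cdot\nabla\Theta-\E\sum_e\partial_e^2\Theta .
\end{equation}
For a triple $\Delta=\{i,j,k\}$, let $V_\Delta$ be a unit circulation around $\Delta$, and let $T_\Delta$ be the restriction of $T$ to $\Delta$. The indicator that $\Delta$ is a cyclic triangle is
\begin{equation}\label{eq:chi}
\chi_\Delta=\tfrac14\big(1+T_{ij}T_{jk}+T_{jk}T_{ki}+T_{ki}T_{ij}\big).
\end{equation}
Summing over $k$ and using regularity, we get $4\sum_\Delta\chi_\Delta T_\Delta=nT+T\circ T^2$.

Reversing $\Delta$ when it is cyclic preserves the law of $T$ and changes the sign of $T_\Delta=\pm V_\Delta$. By Taylor's formula,
\[
\E\chi_\Delta\,T_\Delta\cdot\nabla\Theta=\sqrt t\;\E\chi_\Delta\,\partial^2_{V_\Delta}\Theta+O(n^{-5/2}).
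\]
Sum this over $\Delta$. Since $\nabla\Theta=\psi'(F)n^{-3/2}\la W^\sigma\ra$, the second bound in \eqref{eq:quasi} yields
\begin{equation}\label{eq:stein}
\E\,T\cdot\nabla\Theta=\frac{\sqrt t}n\sum_\Delta\E\,4\chi_\Delta\,\partial^2_{V_\Delta}\Theta+O(n^{-1/4}).
\end{equation}

Insert \eqref{eq:deriv} and \eqref{eq:chi} into \eqref{eq:stein}. Any two circulations satisfy
\[
\sum_\Delta(V_\Delta\cdot B)(V_\Delta\cdot B')=n\,B\cdot B' .
\]
So the constant term of $4\chi_\Delta$ contributes $\sqrt t\,\E\sum_e\partial_e^2\Theta+O(1/n)$.

For the other terms, write the variance in \eqref{eq:deriv} using two replicas, and split the vertices according to their colors in these replicas. This leaves $O_\kappa(1)$ expressions
\[
n^{-3}\Big|\sum_{i\in I,\,j\in J,\,k\in K}T_{ij}T_{jk}\Big|\le n^{-2}\|T\|_{\rm op}^2 ,
\]
which are negligible by \eqref{eq:quasi}. Thus \eqref{eq:uprime} gives $u'(t)=O(t^{-1/2}n^{-1/4})$, and we integrate over $t$.
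\end{proof}

\subsection{Existence of the limits}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Theorem \ref{thm:parisi}, Lemma \ref{lem:coarse} and \eqref{eq:cyclic}, for every $\kappa=2^\ell$,
\[
\limsup_{n\to\infty}\big|n^{-3/2}\E X(G^\circ)-\cP_\kappa\big|\le C\eta_\ell .
\]
Hence $n^{-3/2}\E X(G^\circ)$ converges. Call its limit $2\cg$; then $|2\cg-\cP_\kappa|\le C\eta_\ell$.

Apply Lemma \ref{lem:stein} with the $1$-Lipschitz function $\psi(x)=\sqrt{1+(x-2\cg)^2}-1$. By Gaussian concentration, $\Var F(G)=O(1/n)$. Using Lemma \ref{lem:coarse} and \eqref{eq:cyclic} for $T^{\rm r}$, we find
\[
\limsup_{n\to\infty}\E\psi\big(n^{-3/2}X(T^{\rm r})\big)\le C\Big(\eta_\ell+\frac{\log\kappa}\beta\Big).
\]
Let $\beta\to\infty$, then $\ell\to\infty$, and recall \eqref{eq:rep}.
\end{proof}

For uniform tournaments we use the following theorem \cite[Theorem 1.1]{Ho}. Let $P$ be a compactly supported probability measure on $\R^D$. Let $\mathcal H_N$ be a centered Gaussian field on $\R^{D\times N}$ with covariance $N\zeta(\sigma\tau^{\sf T}/N)$, where $\zeta$ is a polynomial with $\zeta(0)=0$. Then, for every $\beta\ge0$, the sequence
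\begin{equation}\label{eq:ho}
\frac1N\E\log\int\exp\Big(\beta\mathcal H_N(\sigma)-\frac{\beta^2}2\Var\mathcal H_N(\sigma)\Big)\,dP^{\otimes N}(\sigma)
\end{equation}
converges. To obtain a statement about ground states, we need a model with constant variance. We build one by introducing species.

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and Corollary \ref{cor:sparse}]
Fix $L\geq2$ and $\kappa=2^\ell$. Deleting fewer than $L$ vertices changes $\E X(G)$ by $O_L(n)$, so assume that $n=LN$. Label the vertices $(i,s)$, with $i\le N$ and species $s\le L$. Let $G'$ be $G$ with all entries inside a species set to zero. The function $X$ is subadditive and even, so Lemma \ref{lem:coarse} with $\ell=0$ gives
\[
|\E X(G)-\E X(G')|\le CLN^{3/2}=Cn^{3/2}L^{-1/2}.
\]

Give each vertex a color in $\{0,\dots,\kappa-1\}$, encoded as a basis vector $\sigma_{i,s}\in\R^\kappa$. Rank the vertices by color and break ties by species. The value of this ranking for $G'$ is $\sqrt N\mathcal H_N(\sigma)$, where
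\[
\mathcal H_N(\sigma)=\frac1{\sqrt N}\sum_{s<s'}\sum_{i,j\le N}G_{(i,s),(j,s')}\,\sigma_{i,s}^{\sf T}U\sigma_{j,s'},
\]
and $U_{ab}=1$ for $a\le b$, $U_{ab}=-1$ for $a>b$. Taking the colors $\pi^{(\ell)}$ of an optimal ranking shows that
\[
X(G')-2E_\ell(G')\le\sqrt N\max_\sigma\mathcal H_N(\sigma)\le X(G').
\]

Regard $(\sigma_{i,s})_{s\le L}$ as one spin in $\R^{\kappa L}$. The covariance of $\mathcal H_N$ is $N$ times a quadratic polynomial in the overlap matrix, and its variance equals $N\binom L2$ on every coloring. Apply \eqref{eq:ho} with $P$ uniform on the $\kappa^L$ spin values, and let $\beta\to\infty$. It follows that $N^{-1}\E\max\mathcal H_N$ converges. The limit superior and limit inferior of $n^{-3/2}\E X(G)$ therefore differ by at most $C(L^{-1/2}+\eta_\ell)$. So the limit exists, and we call it $2\cu$.

We transfer this to $T^{\rm u}$ as in the previous proof, using \eqref{eq:lind} for the family $\mathcal W=\{S^{\pi^{(\ell)}}\}$.

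For the corollary, apply \eqref{eq:lind} with $\psi(x)=x$ and $A=\sqrt{n/d}\,D_{n,d}$. The error is $O(d^{-1/2})$. With Lemma \ref{lem:coarse},
\[
\limsup_{n\to\infty}\Big|\frac{\E X(D_{n,d})}{n\sqrt d}-2\cu\Big|
\le C\Big(\eta_\ell+\frac{\log\kappa}\beta+\frac{\log^2d}{\sqrt d}\Big)+\frac{C(\beta)}{\sqrt d}.
\]
Let $d$, $\beta$ and $\ell$ tend to infinity in this order. Since $\E|D_{n,d}|=(n-1)d/2$, the corollary follows from \eqref{eq:rep}.
\end{proof}

\subsection{Bounds on the constants}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
\emph{Upper bound on $\cg$.} In \eqref{eq:functional} take $r=1$, $q^0=0$ and $m_1=m$. Then
\[
\cP_\kappa\le\frac1m\log\E e^{m\max_az(a)}-\frac m4\,\xi(\mathbf 1),\qquad
z(a)=\frac1{\sqrt\kappa}\sum_bw(b-a)g_b ,
\]
with independent standard Gaussians $g_b$. As $\kappa\to\infty$, we have $\xi(\mathbf 1)=\kappa^{-1}\sum_tw(t)^2\to1/3$. Moreover,
\[
\sum_az(a)=0,\qquad z(a+1)-z(a)=\frac1{\sqrt\kappa}\Big(\frac2\kappa\sum_bg_b-g_a-g_{a+1}\Big).
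\]
So $z(\lfloor\kappa\,\cdot\rfloor)$ converges in law to $2(\int_0^1\mathsf b-\mathsf b)$, where $\mathsf b$ is a Brownian bridge. By Vervaat's theorem \cite{Ver}, the maximum of this limit has the law of $2\cA$. Exponential moments converge by Gaussian concentration, and the first inequality follows.

We have $\E\cA=\sqrt{\pi/8}$ and $\E\cA^2=5/12$ \cite{Jan}. As $m\to0$, the bound is therefore
\[
\sqrt{\frac\pi8}+m\Big(\frac5{12}-\frac\pi8-\frac1{24}\Big)+O(m^2).
\]
The coefficient of $m$ is $(3-\pi)/8<0$, which gives the strict inequality.

\emph{Upper bound on $\cu$.} If $\pi$ and $\pi'$ order $\operatorname{Inv}(\pi,\pi')$ pairs differently, then
\[
\E(G\cdot S^\pi-G\cdot S^{\pi'})^2=4\operatorname{Inv}(\pi,\pi')\le4\sum_i|\pi_i-\pi_i'|,
\]
by the Diaconis--Graham inequality \cite{DG}. The right side is the variance of the increment of $2\sum_iB_i(\pi_i)$, where the $B_i$ are independent Brownian motions. The Sudakov--Fernique inequality gives
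\[
\E X(G)\le2n\,\E\max_{[0,n]}B_1=2\sqrt{2/\pi}\;n^{3/2}.
\]

\emph{Lower bounds on $\cu$.} Insert the vertices one at a time, each at its best position. Inserting vertex $j+1$ gains twice the maximum of a Gaussian random walk of length $j$, minus its endpoint. The mean gain is $(2+o(1))\sqrt{2j/\pi}$. Summing over $j$ gives $\cu\ge\frac23\sqrt{2/\pi}$.

Finally, let $I$ consist of the $\lfloor n/10\rfloor$ vertices with the largest $d_i$, and rank $I$ before $I^c$. The arcs between the two sets contribute $\sum_{i\in I}d_i$. Its mean is $(\rho+o(1))n^{3/2}$, where $\rho>0.175$ is the standard Gaussian density at its upper decile.

For a fixed set $I$, the projections of $G$ onto the circulations supported in $I$ and in $I^c$ are independent of the remaining component of $G$. That component determines $(d_i)$. Inside $I$ and inside $I^c$, choose uniformly among the rankings that are optimal for the corresponding projection. These rankings are uniform and independent of the remaining component, so that component contributes mean zero inside the two sets. Therefore
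\[
2\cu\ge\rho+2\cg\big(0.1^{3/2}+0.9^{3/2}\big).
\]
Since $0.1^{3/2}+0.9^{3/2}>0.885$ and $0\le\cg<0.627$, we get $\cu-\cg\ge0.0875-0.115\cdot0.627>0.015$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASS} M. Aizenman, R. Sims and S. Starr, Extended variational principle for the Sherrington--Kirkpatrick spin-glass model, \emph{Phys. Rev. B} 68 (2003), 214403.
\bibitem{Hop} A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa and J.-C. Mourrat, Free energy of the Hopfield model, arXiv:2611.03306.
\bibitem{Alon} N. Alon, Ranking tournaments, \emph{SIAM J. Discrete Math.} 20 (2006), 137--142.
\bibitem{AL} P. M. Aronow and P. Lopatto, Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model, arXiv:2609.09103.
\bibitem{BS} E. Bates and Y. Sohn, Parisi formula for balanced Potts spin glass, \emph{Comm. Math. Phys.} 405 (2024).
\bibitem{BM} J. Boursier and J.-C. Mourrat, Free energy of non-convex multi-species Ising spin glasses with external fields, arXiv:2610.18350.
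\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{Cha} S. Chatterjee, A generalization of the Lindeberg principle, \emph{Ann. Probab.} 34 (2006), 2061--2076.
\bibitem{CHI} H.-B. Chen, F.-H. Ho and V. Issa, Free energy of non-convex vector spin glasses, arXiv:2610.18744.
\bibitem{CIM} H.-B. Chen, V. Issa and J.-C. Mourrat, Free energy of non-convex multi-species spin glasses with centered Ising spins, arXiv:2606.16636.
\bibitem{CM} H.-B. Chen and J.-C. Mourrat, On the free energy of vector spin glasses with non-convex interactions, arXiv:2311.08980.
\bibitem{DMS} A. Dembo, A. Montanari and S. Sen, Extremal cuts of sparse random graphs, \emph{Ann. Probab.} 45 (2017), 1190--1217.
\bibitem{DG} P. Diaconis and R. L. Graham, Spearman's footrule as a measure of disarray, \emph{J. Roy. Statist. Soc. Ser. B} 39 (1977), 262--268.
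\bibitem{EM} P. Erd\H{o}s and J. W. Moon, On sets of consistent arcs in a tournament, \emph{Canad. Math. Bull.} 8 (1965), 269--271.
\bibitem{dlV} W. Fernandez de la Vega, On the maximum cardinality of a consistent set of arcs in a random tournament, \emph{J. Combin. Theory Ser. B} 35 (1983), 328--332.
\bibitem{Guerra} F. Guerra, Broken replica symmetry bounds in the mean field spin glass model, \emph{Comm. Math. Phys.} 233 (2003), 1--12.
\bibitem{Ho} F.-H. Ho, Convergence of the free energy of vector spin glasses with non-convex interactions, arXiv:2609.39307.
\bibitem{JKS} A. Jagannath, J. Ko and S. Sen, A connection between MAX $\kappa$-CUT and the inhomogeneous Potts spin glass in the large degree limit, arXiv:1703.03455.
\bibitem{Jan} S. Janson, Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas, \emph{Probab. Surv.} 4 (2007), 80--145.
\bibitem{McKay} B. D. McKay, The asymptotic numbers of regular tournaments, Eulerian digraphs and Eulerian oriented graphs, \emph{Combinatorica} 10 (1990), 367--377.
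\bibitem{Book} D. Panchenko, \emph{The Sherrington--Kirkpatrick Model}, Springer, 2013.
\bibitem{Potts} D. Panchenko, Free energy in the Potts spin glass, \emph{Ann. Probab.} 46 (2018), 829--864.
\bibitem{Vec} D. Panchenko, Free energy in the mixed $p$-spin models with vector spins, \emph{Ann. Probab.} 46 (2018), 865--896.
\bibitem{Sen} S. Sen, Optimization on sparse random hypergraphs and spin glasses, \emph{Random Structures Algorithms} 53 (2018), 504--536.
\bibitem{Sp71} J. Spencer, Optimal ranking of tournaments, \emph{Networks} 1 (1971), 135--138.
\bibitem{Sp80} J. Spencer, Optimally ranking unrankable tournaments, \emph{Period. Math. Hungar.} 11 (1980), 131--144.
\bibitem{Ver} W. Vervaat, A relation between Brownian bridge and Brownian excursion, \emph{Ann. Probab.} 7 (1979), 143--149.
\end{thebibliography}

\end{document}
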